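\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal F}
\newcommand{\HH}{\mathbb H_{n,p}^{(r)}}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\nolinkurl{#1}}}

\title{Induced-Count Discrepancy by Iterated Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_k^{(r)}(n,p)$ be the smallest error with which an $n$-vertex $r$-uniform hypergraph can match all expected $k$-vertex induced counts of the binomial random hypergraph of density $p$, and put $D_r(n,p)=\dist(p\binom nr,\mathbb Z)$. Yu proved that, for $r\ge3$ and $k\ge2r$, this error has order $\max\{D_r(n,p),p(1-p)\}n^{k-r}$ when $p(1-p)$ exceeds a certain negative power of $n$, and that a single hypergraph attains the upper bound at all orders. We give a short proof of this theorem by rounding the constant weighting $p$, a bounded number of edges at a time. The proof covers every $r\ge2$ and needs only $p(1-p)\ge\varepsilon(\log n)/n$.
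\end{abstract}

\section{Introduction}

How much must the induced counts change when a weighted hypergraph is replaced by an unweighted one? If every $r$-set has weight $p$, then the weighted counts are exactly the expected counts in the binomial random hypergraph. They cannot all survive rounding, since the number of edges becomes an integer and loses its variance. We show that a simple rounding procedure pays little more than these two losses require.

We call simple $r$-uniform hypergraphs \emph{$r$-graphs}, and use $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The random $r$-graph $\HH$ on $[n]=\{1,\ldots,n\}$ contains the $r$-sets independently, each with probability $p$. Denote by $N(F,H)$ the number of vertex sets $A$ with $H[A]\cong F$. For an $n$-vertex $r$-graph $H$, define
\[
u_k^{(r)}(H,p)=\max_{v(F)=k}\bigl|N(F,H)-\E N(F,\HH)\bigr|,
\qquad
u_k^{(r)}(n,p)=\min_{v(H)=n}u_k^{(r)}(H,p),
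\]
and put $D_r(n,p)=\dist(p\binom nr,\mathbb Z)$. Logarithms have base $2$, and $p$ is allowed to depend on $n$.

Graphs with $u_3^{(2)}(H,p)=0$ are called proportional. They were studied by Janson and Kratochv\'il~\cite{JK1991}, Janson and Spencer~\cite{JS1992} and K\"arrman~\cite{Karrman1993}, and recently by Sah, Sawhney and Zhu~\cite{SSZ2024} through a local limit theorem. For the related discrepancy of edge counts in vertex subsets, see~\cite{ES1971,EGPS1988,BS2006}. Naves, Pikhurko and Scott~\cite{NPS2018} showed that $u_k^{(2)}(n,p)$ has order $\max\{D_2(n,p),p(1-p)\}n^{k-2}$ when $k\ge4$ is fixed and $p(1-p)n^{1/2}\to\infty$. Yu~\cite{Yu2026} extended their upper bound to hypergraphs in the following simultaneous form.

\begin{theorem}[Yu~\cite{Yu2026}]\label{thm:yu}
Let $r\ge3$ and $\varepsilon>0$, and put $A_r=\bigl(\binom{2r-2}{r}-1\bigr)/\lfloor r/2\rfloor$. If $n\ge n_0(r,\varepsilon)$ and $p(1-p)n^{1/A_r}\ge\varepsilon$, then some $n$-vertex $r$-graph $H$ has $|e(H)-p\binom nr|=D_r(n,p)$ and
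\[
u_j^{(r)}(H,p)\le C_{r,j,\varepsilon}\max\{D_r(n,p),p(1-p)\}n^{j-r}
\qquad\text{for all }r+1\le j\le n.
\]
\end{theorem}

The matching lower bounds hold at every density.

\begin{theorem}[\cite{NPS2018} for $r=2$, \cite{Yu2026} in general]\label{thm:lower}
For $k\ge r\ge2$ there is $c_{r,k}>0$ such that, whenever $n\ge k$ and $0<p<1$,
\[
u_k^{(r)}(n,p)\ge c_{r,k}D_r(n,p)n^{k-r},
\qquad\text{and}\qquad
u_k^{(r)}(n,p)\ge c_{r,k}\,p(1-p)n^{k-r}\quad\text{if }k\ge2r.
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:yu}. The argument yields a stronger statement, with no hypothesis on the density.

\begin{theorem}\label{thm:upper}
For $j\ge r\ge2$ there are constants $C_{r,j}$ with the following property. For every $n\ge r$ and $0<p<1$, some $n$-vertex $r$-graph $H$ has $|e(H)-p\binom nr|=D_r(n,p)$ and
\[
u_j^{(r)}(H,p)\le C_{r,j}\max\Bigl\{D_r(n,p),\,p(1-p),\,\frac{\log n}{n}\Bigr\}n^{j-r}
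\qquad\text{for all }r\le j\le n.
\]
\end{theorem}

This contains Theorem~\ref{thm:yu}. Indeed, for $r\ge3$ we have $\binom{2r-2}{r}\ge2r-2$ and hence $A_r\ge2$, so the hypothesis of that theorem gives $p(1-p)\ge\varepsilon n^{-1/2}\ge(\varepsilon/2)(\log n)/n$. Combining Theorems~\ref{thm:lower} and~\ref{thm:upper} also determines the order of magnitude in a wider range than~\cite{NPS2018,Yu2026}.

\begin{corollary}\label{cor:order}
Let $r\ge2$, $k\ge2r$ and $\varepsilon>0$ be fixed. If $n\ge k$ and $p(1-p)\ge\varepsilon(\log n)/n$, then
\[
u_k^{(r)}(n,p)=\Theta_{r,k,\varepsilon}\!\left(\max\{D_r(n,p),p(1-p)\}n^{k-r}\right).
\]
This remains true for $r<k<2r$ under the additional assumption $D_r(n,p)\ge p(1-p)$.
\end{corollary}

The proofs in~\cite{NPS2018,Yu2026} sample a random hypergraph and then repair it. A repair needs switchings that push the statistics in every direction, and in~\cite{Yu2026} this calls for a fourth-moment estimate, a spanning lemma, a decoupling argument, a sparse reservoir and a descent. We need none of these, because we never let the first-order errors in the small statistics arise. Each move of our rounding is orthogonal to their gradients, and such a move exists by counting dimensions. The second-order errors are small because we always move $r$-sets that overlap as little as possible. The only outside result we use is Doob's maximal inequality.

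Several ingredients are borrowed. The reduction to centered statistics comes from~\cite{JS1992,NPS2018}. Sorting second-order terms by intersection size, and handling all orders by a countable union bound, follow~\cite{Yu2026}. Moving fractional variables in the kernel of a few linear forms is the method of Beck and Fiala~\cite{BF1981}. Its martingale form belongs to dependent rounding~\cite{Srinivasan2001,Bansal2024}, where near-independence of small sets of variables was studied in~\cite{BPRST,HPST}. Our two potentials are a squared-norm clock, as is usual in discrepancy walks, and a pessimistic estimator in the sense of~\cite{Raghavan1988,HO}. The summation by parts in Lemma~\ref{lem:martingale} is a standard martingale device; see~\cite{Garsia1973}. The contribution here is to apply such a rounding to these nonlinear statistics, together with the least-overlap rule and its analysis.

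In Section~\ref{sec:lower} we include a short proof of Theorem~\ref{thm:lower}. Section~\ref{sec:upper}, which is independent of it, proves Theorem~\ref{thm:upper}. Throughout, $\Omega=\binom{[n]}r$ and $N=|\Omega|$.

\section{Lower bounds}\label{sec:lower}

We use the integrality and variance arguments of~\cite{NPS2018}, working directly at order $k$. Both rest on one observation.

\begin{lemma}\label{lem:local-sum}
Let $g$ be an isomorphism-invariant function on $k$-vertex $r$-graphs with $|g|\le K$, and put $Q(H)=\sum_{A\in\binom{[n]}k}g(H[A])$. Then every $r$-graph $H$ on $[n]$ satisfies
\[
|Q(H)-\E Q(\HH)|\le2^{\binom kr}K\,u_k^{(r)}(H,p).
\]
\end{lemma}

\begin{proof}
We have $Q(H)=\sum_Fg(F)N(F,H)$, and there are at most $2^{\binom kr}$ types $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $H$ and write $u=u_k^{(r)}(H,p)$. For $t\in\Omega$, let $y_t=1-p$ if $t\in E(H)$ and $y_t=-p$ otherwise. Put $Y=\sum_ty_t=e(H)-pN$. Then
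\[
Y=\sum_{|A|=k}\ \sum_{t\subseteq A}\frac{y_t}{\binom{n-r}{k-r}},
\qquad
Y^2=\sum_{|A|=k}\ \sum_{s,t\subseteq A}\frac{y_sy_t}{\binom{n-|s\cup t|}{k-|s\cup t|}},
\]
where the second identity requires $k\ge2r$. In $\HH$, these two quantities have means $0$ and $p(1-p)N$. Since $\binom{n-i}{k-i}\ge(n/k)^{k-i}$ for $0\le i\le k$, Lemma~\ref{lem:local-sum} gives a constant $C=C(r,k)$ with
\[
|Y|\le Cn^{r-k}u,
\qquad
|Y^2-p(1-p)N|\le Cn^{2r-k}u\quad(k\ge2r).
\]
The first bound of the theorem follows from $|Y|\ge D_r(n,p)$. For the second, $Y^2\le n^r|Y|$ gives $p(1-p)N\le2Cn^{2r-k}u$, and $N\ge(n/r)^r$.
\end{proof}

The same lemma shows that, for $j>r$, the term $(\log n)/n$ in Theorem~\ref{thm:upper} cannot be replaced by $o(1/n)$. Let $Z$ count the pairs of edges that share $r-1$ vertices. Arguing as above, $u_j^{(r)}(n,p)\ge c\,n^{j-r-1}\dist(\E Z,\mathbb Z)$ for some $c=c(r,j)>0$. If $p=m/N$ with $m$ an integer, then $D_r(n,p)=0$ and $\E Z=\gamma m^2$, where $\gamma=\Theta_r(n^{1-r})$. The least $m$ with $\gamma m^2\ge1/3$ gives $\E Z=1/3+o(1)$, while $p=\Theta_r(n^{-(r+1)/2})=o(1/n)$.

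\section{Upper bound for uniform hypergraphs}\label{sec:upper}

We move from the constant weighting $p$ towards a vertex of the cube $[0,1]^\Omega$ along a martingale. After introducing the statistics to be controlled, we estimate how a polynomial changes along any martingale with sparse increments. We then construct the martingale and round the few coordinates that it leaves fractional.

Passing to the complement exchanges $p$ with $1-p$ and preserves all quantities in Theorem~\ref{thm:upper}, so we take $p\le1/2$. Put
\[
\theta=p+\frac{\log n}n,\qquad\text{so that }\theta n\ge1.
\]
Implicit constants depend only on $r$ and on any subscripts shown.

\subsection{Centered statistics}

We identify an $r$-graph on $[n]$ with its indicator vector in $[0,1]^\Omega$. Let $\cF$ be the countable family of isomorphism types of nonempty $r$-graphs without isolated vertices, let $\cF_j$ consist of those with at most $j$ vertices, and let $E_r$ be the single edge. A \emph{copy} of $J\in\cF$ is a set $B\subseteq\Omega$ that forms an $r$-graph isomorphic to $J$ on the union of its members. For $x\in[0,1]^\Omega$, define
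\[
S_J(x)=\sum_{B\text{ a copy of }J}\ \prod_{t\in B}(x_t-p).
\]
In particular, $S_{E_r}(x)=\sum_tx_t-pN$. For every $j$-vertex $r$-graph $F$ and every $H$ on $[n]$,
\begin{equation}\label{eq:expansion}
N(F,H)-\E N(F,\HH)=\sum_{J\in\cF_j}a_{J,F}S_J(H),
\qquad |a_{J,F}|\le j!\,n^{j-v(J)},
\end{equation}
with coefficients independent of $H$. To see this, write the indicator of $H[A]\cong F$ as a sum of at most $j!$ products, each having a factor $x_t$ or $1-x_t$ for every $r$-set $t\subseteq A$. Expand in the variables $x_t-p$ and sum over the $j$-sets $A$. The constant term is the expectation. By symmetry, all copies of $J$ receive the same coefficient, to which at most $n^{j-v(J)}$ sets $A$ contribute, each at most $j!$ in absolute value.

We need two counting facts. First, distinct $r$-sets $s,t$ with $|s\cap t|=a$ span $2r-a$ vertices, so
\begin{equation}\label{eq:copies}
\#\{\text{copies of $J$ containing $s$ and $t$}\}=O_J(n^{v(J)-2r+a}).
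\end{equation}
(There are none if the exponent is negative.) Second, write $d_x(U)=\sum_{t\supseteq U}x_t$, and let $\Delta(x)$ be the maximum of $d_x(U)$ over the $(r-1)$-sets $U$. Summing over the $(r-1)$-sets that contain a given set, we get
\begin{equation}\label{eq:degrees}
d_x(U)\le n^{r-1-a}\Delta(x)\qquad(|U|=a\le r-1).
\end{equation}

\subsection{Polynomials along a martingale}

Let $x^0,\ldots,x^N$ be a martingale in $[0,1]^\Omega$ that starts at $x^0=(p,\ldots,p)$. Suppose that each increment $\delta^i=x^i-x^{i-1}$ has at most $b$ nonzero coordinates. For distinct $s,t\in\Omega$, the random variable
\[
w(s,t)=\sum_{i=1}^N|\delta^i_s\delta^i_t|
\]
measures how much $s$ and $t$ move together. For a multilinear polynomial $P(x)=\sum_{B\subseteq\Omega}c_B\prod_{t\in B}(x_t-p)$, put
\[
\|P\|^2=\sum_Bc_B^2,\qquad
\rho(P)=\sum_B|c_B|\sum_{\{s,t\}\in\binom B2}w(s,t),\qquad
P^*=\max_{0\le i\le N}|P(x^i)|.
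\]

\begin{lemma}\label{lem:martingale}
Let $M_i=\sum_{l=1}^i\inner{\nabla P(x^{l-1})}{\delta^l}$. For every outcome and every $i$,
\begin{equation}\label{eq:taylor}
|P(x^i)-c_\varnothing-M_i|\le\rho(P).
\end{equation}
Moreover, if $P$ has degree at most $m$, then there is $K_m$, depending only on $m$ and $b$, such that
\begin{equation}\label{eq:second-moment}
\E(P^*)^2\le K_m\bigl(\|P\|^2+\E\rho(P)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
All factors $x_t-p$ have absolute value at most one on the cube. By Taylor's theorem, the change of the monomial indexed by $B$ at step $l$ therefore differs from its linear approximation by at most $\sum_{\{s,t\}\in\binom B2}|\delta^l_s\delta^l_t|$. Summing over $B$ and $l$ gives~\eqref{eq:taylor}.

We prove~\eqref{eq:second-moment} by induction on $m$, with $K_0=1$. The sequence $(M_i)$ is a martingale, so Doob's inequality states that $\E\max_iM_i^2\le4\E M_N^2$. Its increments are orthogonal, and each is a sum of at most $b$ nonzero terms. Hence, by Cauchy--Schwarz,
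\[
\E\max_iM_i^2\le4b\sum_{t\in\Omega}\E\sum_{l=1}^N(\delta^l_t)^2\,\partial_tP(x^{l-1})^2.
\]
Fix $t$, and put $Z_i=\max_{l\le i}\partial_tP(x^l)^2$ and $Z_{-1}=0$. The inner sum is at most
\[
\sum_{l=1}^N(\delta_t^l)^2Z_{l-1}=\sum_{i=0}^{N-1}(Z_i-Z_{i-1})\sum_{l>i}(\delta_t^l)^2.
\]
The factor $Z_i-Z_{i-1}$ is nonnegative and known at time $i$. Given the history up to that time, $\sum_{l>i}(\delta^l_t)^2$ has the same expectation as $(x^N_t-x^i_t)^2$, which is at most one. Thus the last display has expectation at most $\E Z_{N-1}\le\E((\partial_tP)^*)^2$. With~\eqref{eq:taylor}, this yields
\[
\E(P^*)^2\le3c_\varnothing^2+3\E\rho(P)^2+12b\sum_t\E((\partial_tP)^*)^2.
\]
Each monomial of $P$ contributes to at most $m$ derivatives. Consequently $\sum_t\|\partial_tP\|^2\le m\|P\|^2$ and $\sum_t\rho(\partial_tP)\le m\rho(P)$, whence $\sum_t\rho(\partial_tP)^2\le m^2\rho(P)^2$. Applying the induction hypothesis to the derivatives proves~\eqref{eq:second-moment} with $K_m=3+12bm^2K_{m-1}$.
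\end{proof}

\subsection{The rounding construction}

Call $t\in\Omega$ \emph{fractional} at $x$ if $0<x_t<1$. The \emph{overlap} of a family of $r$-sets is the largest size of an intersection of two distinct members. Define
\[
V(x)=\sum_{t\in\Omega}x_t(1-x_t),\qquad
\Phi(x)=\sum_{U\in\binom{[n]}{r-1}}\ \prod_{t\supseteq U}(1+x_t),\qquad
b=|\cF_{2r+1}|+3.
\]
Note that $b$ depends only on $r$. Start at $x=(p,\ldots,p)$, and repeat the following step as long as at least $b$ of the $r$-sets are fractional.

\begin{enumerate}
\item Choose a family $W$ of $b$ fractional $r$-sets whose overlap is as small as possible. We call this value the overlap of the step.
\item Choose a nonzero vector $z$, supported on $W$, that is orthogonal to the gradients at $x$ of the $b-1$ functions $V$, $\Phi$ and $S_J$ $(J\in\cF_{2r+1})$.
\item The line through $x$ in direction $z$ meets the cube in a segment with endpoints $x+\alpha z$ and $x-\beta z$, where $\alpha,\beta>0$. Move to the first with probability $\beta/(\alpha+\beta)$, and otherwise to the second.
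\end{enumerate}

The choices of $W$ and $z$ are made by any fixed rule. Each move has mean zero and brings another coordinate to $0$ or $1$, where it stays. So there are at most $N$ steps, and after padding with zero increments we have a martingale $x^0,\ldots,x^N$ to which Lemma~\ref{lem:martingale} applies. Fewer than $b$ coordinates are fractional at $x^N$. Since $S_{E_r}$ is affine, $\sum_tx_t=pN$ at all times.

The next lemma is the heart of the proof. It says that large overlaps are used only when little fractional weight remains.

\begin{lemma}\label{lem:overlap}
Every outcome satisfies $\Delta(x^N)=O(\theta n)$ and
\begin{equation}\label{eq:pair-weight}
\sum_{\{s,t\}:\,|s\cap t|=a}w(s,t)=O(\theta n^{r-a})\qquad(0\le a\le r-1).
\end{equation}
\end{lemma}

\begin{proof}
A step of overlap less than $r-1$ changes at most one factor of each product in $\Phi$. So $\Phi$ is affine along the move, and is preserved by the choice of $z$. As $2^\xi\le1+\xi\le4^\xi$ for $0\le\xi\le1$, every state $x$ reached using only such steps satisfies $2^{\Delta(x)}\le\Phi(x)=\Phi(x^0)\le n^{r-1}4^{pn}$. Hence
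\begin{equation}\label{eq:codegree}
\Delta(x)\le r\theta n.
\end{equation}

Fix $0\le a\le r-1$. If no step has overlap at least $a$, the sum in~\eqref{eq:pair-weight} vanishes. Otherwise, let $x$ be the state just before the first such step, and note that~\eqref{eq:codegree} holds at $x$. Take a maximal family of fractional $r$-sets in which any two distinct members share fewer than $a$ vertices. By the choice of $W$, it has fewer than $b$ members. By maximality, every fractional $r$-set contains an $a$-subset of one of them. Therefore~\eqref{eq:degrees} and~\eqref{eq:codegree} give
\[
\mu_a:=\sum_{t\text{ fractional at }x}x_t\le b\binom ra r\theta n^{r-a}.
\]
Every increment $\delta$ is orthogonal to the current gradient of $V$, so it lowers $V$ by exactly $\|\delta\|_2^2$. Since $V\ge0$ and $V(x)\le\mu_a$, the increments made from $x$ onwards satisfy $\sum\|\delta\|_2^2\le\mu_a$. Only these increments contribute to~\eqref{eq:pair-weight}, and each contributes at most $\|\delta\|_1^2\le b\|\delta\|_2^2$. This proves~\eqref{eq:pair-weight}.

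If no step has overlap $r-1$, then~\eqref{eq:codegree} holds at $x^N$. Otherwise take $a=r-1$ above. The remaining steps only redistribute the weight $\mu_{r-1}$ among the $r$-sets that are fractional at $x$, so $\Delta(x^N)\le\Delta(x)+\mu_{r-1}=O(\theta n)$.
\end{proof}

\begin{lemma}\label{lem:all-types}
Some outcome satisfies $|S_J(x^N)|=O_J(\theta n^{v(J)-r})$ for all $J\in\cF$ at once.
\end{lemma}

\begin{proof}
Fix $J$ and put $f=v(J)$. By~\eqref{eq:copies} and~\eqref{eq:pair-weight}, every outcome has
\[
\rho(S_J)=\sum_{a=0}^{r-1}O(\theta n^{r-a})\cdot O_J(n^{f-2r+a})=O_J(\theta n^{f-r}).
\]
If $f\le2r+1$, all the sums $M_i$ for $P=S_J$ vanish by the choice of $z$, and~\eqref{eq:taylor} gives $|S_J(x^N)|\le\rho(S_J)$. If $f\ge2r+2$, then $\|S_J\|^2\le n^f\le n^{2(f-r-1)}\le(\theta n^{f-r})^2$, and we apply~\eqref{eq:second-moment}. In both cases
\[
\E S_J(x^N)^2\le C_J(\theta n^{f-r})^2,
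\]
with $C_J$ depending only on $J$. Choose constants $L_J>0$ with $\sum_{J\in\cF}C_J/L_J^2<1$. By Markov's inequality and a union bound, with positive probability $|S_J(x^N)|\le L_J\theta n^{v(J)-r}$ for every $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix an outcome given by Lemma~\ref{lem:all-types}, and let $\sigma$ be the sum of the fractional coordinates of $x^N$. Then $pN-\sigma$ is an integer. Choose an integer $h$ nearest to $\sigma$; it lies between zero and the number of fractional coordinates. Set $h$ of these coordinates to $1$ and the others to $0$, one at a time. The resulting $r$-graph $H$ has
\[
|S_{E_r}(H)|=|e(H)-pN|=D_r(n,p).
\]

Every weighting $x$ met during these fewer than $b$ changes has $\Delta(x)\le\Delta(x^N)+b=O(\theta n)$, by Lemma~\ref{lem:overlap}. It follows from~\eqref{eq:degrees} that, for every $t\in\Omega$ and $0\le a\le r-1$,
\[
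\sum_{s:\,|s\cap t|=a}|x_s-p|\le\sum_{U\in\binom ta}\bigl(d_x(U)+pn^{r-a}\bigr)=O(\theta n^{r-a}).
\]
Let $J\in\cF\setminus\{E_r\}$. A copy of $J$ containing $t$ has another edge $s$, and its contribution to $\partial_tS_J(x)$ is at most $|x_s-p|$ in absolute value. So~\eqref{eq:copies} gives
\[
|\partial_tS_J(x)|\le\sum_{a=0}^{r-1}O(\theta n^{r-a})\cdot O_J(n^{v(J)-2r+a})=O_J(\theta n^{v(J)-r}).
\]
As $S_J$ is affine in $x_t$, this bounds the effect of each change. Together with Lemma~\ref{lem:all-types}, we obtain $|S_J(H)|=O_J(\theta n^{v(J)-r})$ for all $J\ne E_r$. Substituting in~\eqref{eq:expansion}, we conclude that the same $H$ satisfies
\[
u_j^{(r)}(H,p)=O_j\bigl((D_r(n,p)+\theta)n^{j-r}\bigr)\qquad\text{for all }r\le j\le n.
\]
Finally, $\theta\le2p(1-p)+(\log n)/n$ because $p\le1/2$.
\end{proof}

\end{document}
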